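\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Alexander modules and the $A$-polynomial of small knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
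For a knot $K\subset S^3$ with Alexander polynomial $\Delta_K$ let $A_K(L,M)$ be the square-free $A$-polynomial with the factor $L-1$ removed. It is expected that $\Delta_K(M^2)$ divides $A_K(1,M)$, but the classical deformation theory behind this expectation applies only to simple roots. We show that if the exterior of $K$ contains no closed essential surface, then $A_K(1,M)$ is divisible by $m_K(M^2)$, where $m_K$ generates the annihilator of the rational Alexander module. Hence every root of $\Delta_K(M^2)$ is a root of $A_K(1,M)$ for such a knot, and the full divisibility holds if the Alexander module is also cyclic, for example for all two-bridge knots. The main step is a mean value inequality for the critical values of a Chern--Simons potential. We also extend the divisibility to satellites of these knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with group $\pi$, meridian $\mu$ and preferred longitude $\lambda$. Write $\Delta_K$ for its Alexander polynomial. For $M\in\bfC^{\times}$ with $M^2\neq 1$ let $\chi:\pi\to\bfC^{\times}$ be the character sending $\mu$ to $M$. By a theorem of Burde \cite{Bur67} and de Rham \cite{dR67} there is a non-split extension of $\pi$-modules
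$$0\to\bfC(\chi)\to\rho\to\bfC(\chi^{-1})\to 0$$
if and only if $\Delta_K(M^2)=0$. We ask whether these extensions are recorded by the $A$-polynomial of Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS94}. The eigenvalues $(L,M)$ of $(\lambda,\mu)$ under all representations $\pi\to\SL_2(\bfC)$ trace out a plane curve with a square-free equation $(L-1)A_K(L,M)=0$. Reducible representations account for the line $L=1$, so $A_K(1,M)$ measures the contact between that line and the rest of the curve. The problem is to decide whether $\Delta_K(M^2)$ divides $A_K(1,M)$, or at least whether each root of the former is a root of the latter.

The connection between the two polynomials was first studied in \cite{CCGLS94}, section 6. Recently Galakhov and Morozov \cite{GM26} and Morozov \cite{Mor26} argued for the divisibility on physical grounds, in their work on the asymptotics of colored Jones polynomials. At a simple root of $\Delta_K$ the situation is well understood: by the work of Frohman and Klassen \cite{FK91} and of Heusener, Porti and Su\'arez \cite{HPS01} a unique curve of irreducible characters passes through $\chi+\chi^{-1}$. For a multiple root on the unit circle at which the signature jumps, Herald \cite{Her97} and Heusener and Kroll \cite{HK98} constructed irreducible deformations in $\SU(2)$.

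At a multiple root, however, the existence of deformations does not answer the question. First, the longitude may have eigenvalue $1$ along an entire curve of irreducible characters, and such a curve contributes nothing to $A_K$. Secondly, $A_K$ is square-free, so it forgets both the scheme structure of the character variety and the degree of the restriction to the boundary. We know of no earlier general result on the order of vanishing of $A_K(1,M)$ at a multiple root, even for two-bridge knots.

In this article we treat all \emph{small} knots, i.e., those whose exterior contains no closed essential surface. Let $m_K$ generate the annihilator of the rational Alexander module. We show that if $K$ is small, then $m_K(M^2)$ divides $A_K(1,M)$ (cf.~Corollary \ref{small}). As $m_K$ and $\Delta_K$ have the same roots, this settles the question about roots for small knots. It gives the divisibility by $\Delta_K(M^2)$ itself when in addition the Alexander module is cyclic, and in particular for every two-bridge knot (cf.~Corollary \ref{cyclic}). As a consequence, a small knot with non-monic Alexander polynomial has $0$ as a strongly detected boundary slope.

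We do not settle the problem for all knots. For an arbitrary knot we prove the same bound at each root which satisfies a local finiteness condition (Theorem \ref{main}), and we show that the divisibility by $m_K(M^2)$ passes to satellites. The general case remains open, as does the divisibility by $\Delta_K(M^2)$ when the Alexander module is not cyclic.

The proof describes the representations near $\chi\oplus\chi^{-1}$ as the critical points of a holomorphic function, whose Hessian presents the Alexander module and whose derivative in $\log M$ is $\log L$. This function is a finite-dimensional form of the Chern--Simons functional, and its relation to the longitude is familiar from the work of Kirk and Klassen \cite{KK90}. We then prove that a nearly degenerate Hessian forces the existence of a critical value which is small but \emph{not zero}. This is an analogue in several variables of the mean value inequality of Smale \cite{Sma81}, and it overcomes both of the difficulties mentioned above.

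The paper is organized as follows. In section \ref{Setup} we fix our conventions. In section \ref{Potential} we construct the potential, and in section \ref{Critical} we bound its critical values. In section \ref{Small} we deduce Theorem \ref{main} and apply it to small knots. Section \ref{Satellites} deals with satellites, and in section \ref{Ex} we discuss a family of pretzel knots all of whose Alexander roots are double.

\section{Setup}\label{Setup}

Put $G=\SL_2(\bfC)$ and $d(M)=\diag(M,M^{-1})$. Let $T\subset G$ be the diagonal torus and set $T^{\rm reg}=T-\{\pm1\}$. For $x\in\bfC^n$ we write $|x|$ for the Hermitian norm. For a matrix $H$ we write $\|H\|$ for the largest absolute value of an entry.

\subsection{The Alexander module}
Let $\Lambda=\bfQ[t,t^{-1}]$ and let $\mA_K$ be the first rational homology group of the infinite cyclic cover of the exterior of $K$. This is a torsion $\Lambda$-module of order $\Delta_K$, and $\Delta_K(1)=\pm1$. The Alexander matrix of any finite presentation of $\pi$ presents $\mA_K\oplus\Lambda$. Let $m_K$ be a generator of the annihilator of $\mA_K$. We normalize $m_K$ and $\Delta_K$ to be primitive elements of $\bfZ[t]$ with non-zero constant term. They have the same roots, and $m_K=\pm\Delta_K$ exactly when $\mA_K$ is cyclic.

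\subsection{The $A$-polynomial}
Let $\mE_K\subset(\bfC^{\times})^2$ be the set of pairs $(L,M)$ for which there are a representation $\rho:\pi\to G$ and a vector $v\neq0$ with $\rho(\lambda)v=Lv$ and $\rho(\mu)v=Mv$. The set $\mE_K$ is constructible, contains the line $L=1$, and its Zariski closure has dimension one (\cite{CCGLS94}, section 2). The union of the one-dimensional components of this closure is cut out by a square-free primitive polynomial in $\bfZ[L,M]$ which is prime to $LM$. We write this polynomial as $(L-1)A_K(L,M)$.

Thus $A_K(1,M)$ is a non-zero polynomial. Its order of vanishing at $M_0\neq 0$ is the intersection multiplicity at $(1,M_0)$ of the curve $A_K=0$ with the line $L=1$.

\begin{definition}\label{isolated}
Let $M_0\in\bfC^{\times}$ satisfy $\Delta_K(M_0^2)=0$. We call $M_0$ \emph{isolated} if the character of the abelian representation $\mu\mapsto d(M_0)$ is an isolated point of the set of all characters of representations $\rho:\pi\to G$ with $\tr\rho(\mu)=M_0+M_0^{-1}$.
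\end{definition}

\section{The potential $f$}\label{Potential}

In this section we fix $M_0$ with $\Delta_K(M_0^2)=0$ and write $\nu\geq1$ for the multiplicity of $M_0^2$ as a root of $m_K$. We use the local coordinate $\tau$ given by $M=M_0\exp(\tau)$.

\begin{prop}\label{potential}
There exist $n\geq1$ and a holomorphic function $f(\tau,x,y)$ defined near the origin of $\bfC\times\bfC^n\times\bfC^n$ with the following properties, where $\mC$ denotes the set on which $\partial f/\partial x=\partial f/\partial y=0$.
\begin{enumerate}
\item The function $f$ is a power series in $\tau$ and the products $x_iy_j$, and $f(\tau,0,0)=0$.
\item Write $y^{\rm t}H(\tau)x$ for the part of $f$ of degree two in $(x,y)$. Then $\det H(\tau)$ is not identically zero, and $H(\tau)^{-1}$ has a pole of order exactly $\nu$ at $\tau=0$.
\item At every point of $\mC$ one has $\left(\exp(\partial f/\partial\tau),M_0\exp(\tau)\right)\in\mE_K$.
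\item If $M_0$ is isolated, then every point $(0,x,y)\in\mC$ close enough to the origin has $x=0$ or $y=0$.
\end{enumerate}
\end{prop}

We will obtain $f$ as the generating function of a braid acting on a symplectic manifold. Let us first describe that manifold. For $b\geq2$ consider tuples $p=(p_1,\dots,p_b)$ with $p_i=(P_i,d(M_i))\in G\times T^{\rm reg}$, and put $A_i=P_id(M_i)P_i^{-1}$. Let $Y$ be the set of tuples with $A_1\cdots A_b\in T^{\rm reg}$. The torus $T\times T^b$ acts on $Y$ by $P_i\mapsto uP_iu_i^{-1}$. The $i$th generator of the braid group acts by
\begin{equation}\label{braid}
(p_i,p_{i+1})\mapsto\big((A_iP_{i+1},d(M_{i+1})),\ p_i\big).
\end{equation}
On the matrices $A_i$ this is Artin's action $(A_i,A_{i+1})\mapsto(A_iA_{i+1}A_i^{-1},A_i)$.

\begin{prop}[Alekseev--Malkin--Meinrenken]\label{AMM}
The set $Y$ is a complex manifold of dimension $4b-2$. It carries a holomorphic symplectic form which is invariant under $T\times T^b$ and under \eqref{braid}. Up to a non-zero constant independent of $i$, the $i$th factor of $T^b$ is generated by the local Hamiltonian $\log M_i$.
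\end{prop}

\begin{proof}
This combines the following results of \cite{AMM98}. The double $G\times G$ is a quasi-Hamiltonian $G\times G$-space with moment map $(P,h)\mapsto(PhP^{-1},h^{-1})$ (section 3). By the cross-section theorem (section 7), $G\times T^{\rm reg}$ is a quasi-Hamiltonian $G\times T$-space. The fusion product of $b$ copies of it is a quasi-Hamiltonian $G\times T^b$-space with $G$-valued moment map $A_1\cdots A_b$, and \eqref{braid} preserves its two-form (section 6). A second application of the cross-section theorem makes $Y$ a quasi-Hamiltonian $T\times T^b$-space. For a torus the axioms say that the two-form is symplectic and that the logarithm of the moment map is a moment map in the usual sense. The results of \cite{AMM98} are stated for compact groups, but the constructions used here and their proofs are the same in the holomorphic setting (cf.~\cite{Boa07}).
\end{proof}

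\begin{proof}[Proof of Proposition \ref{potential}]
Write $K$ as the closure of a braid $\beta$ on $b=n+1\geq2$ strands. Since $M_0^2\neq1$, after at most one Markov stabilization we have $M_0^{2b}\neq1$.

The subtorus $T_1=\{\prod u_i=1\}$ of $T^b$ acts freely on $Y$. Let
$$W=\{M_1=\dots=M_b\}/T_1$$
be the symplectic reduction and let $\omega$ be its symplectic form. Then $W$ is a principal $\bfC^{\times}$-bundle over the $(2n+1)$-dimensional manifold
$$X=\{(M,A_1,\dots,A_b)\mid M^2\neq1,\ \tr A_i=M+M^{-1},\ A_1\cdots A_b\in T^{\rm reg}\}.$$
We work over a small neighborhood of the point $o=(M_0,d(M_0),\dots,d(M_0))$ of $X$. There the product of the upper left entries of the $P_i$ is a fiber coordinate, and we denote its logarithm by $\theta$. The braid $\beta$ acts on $W$ and on $X$. It preserves $\omega$ and $\tau$, and it commutes with translations in $\theta$. It also commutes with the action of $T$ by simultaneous conjugation of the $P_i$, which preserves $\omega$, $\tau$ and $\theta$. The fixed points of $T$ in $X$ near $o$ are the diagonal points $(M,d(M),\dots,d(M))$.

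By Proposition \ref{AMM} we can rescale $\omega$ so that $\omega=d\theta\wedge d\tau+\omega_X$. Here $\omega_X$ is a closed $T$-invariant form on $X$ which is non-degenerate on the fibers of $\tau$. Its kernel is a $T$-invariant line field transverse to these fibers, and flowing along the kernel identifies the fibers symplectically. On the tangent space at $o$ to the fiber $\tau=0$ the element $d(u)$ has eigenvalues $u^{2}$ and $u^{-2}$, and the two eigenspaces are dual under $\omega_X$. The equivariant Darboux theorem for the maximal compact subgroup of $T$ now gives coordinates $(\tau,x,y)$ on $X$ centered at $o$ with
$$\omega=d\theta\wedge d\tau+\sum_{j=1}^n dy_j\wedge dx_j,\qquad d(u)\cdot(\tau,x,y)=(\tau,u^2x,u^{-2}y)\quad(|u|=1).$$
The diagonal points are those with $x=y=0$.

Write $\beta(\theta,\tau,x,y)=(\theta+\vartheta,\tau,x',y')$, where $\vartheta$, $x'$ and $y'$ are functions of $(\tau,x,y)$. By equivariance the linear part of $(x,y)\mapsto(x',y')$ is block diagonal. Let $B(\tau)$ be its $x$-block. The $y$-block is invertible, so $(\tau,x,y')$ is again a system of coordinates. Put $\ell=\vartheta(\tau,0,0)-\vartheta$. The identity $\beta^*\omega=\omega$ says precisely that the form
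\begin{equation}\label{df}
(y-y')\cdot dx+(x'-x)\cdot dy'+\ell\,d\tau
\end{equation}
is closed. Let $f(\tau,x,y')$ be its primitive vanishing at the origin. We check the four properties with $y'$ in the role of $y$.

The form \eqref{df} is invariant under the circle action and restricts to zero on the diagonal points. This gives (1).

By \eqref{df} we have $H=B-1$. Recall Artin's presentation $\pi=\langle g_1,\dots,g_b\mid g_i=\beta(g_i)\rangle$ (see \cite{Bir74}). Its Alexander matrix is $J(t)-1$, where $J(t)$ is the abelianized Fox Jacobian of $\beta$. The braid acts on the upper right entries $a\in\bfC^b$ of the tuples
$$A_i=\begin{bmatrix}M&a_i\\0&M^{-1}\end{bmatrix}$$
through $J(M^2)$. Such a tuple lies in $X$ if and only if $\sum_i M^{2i}a_i=0$, and this hyperplane is the tangent space in the $x$-direction. As $M^{2b}\neq1$, the fixed vector $(1,\dots,1)$ spans a complement to it. So $J(M^2)$ is conjugate to $B(\tau)\oplus1$ over the ring $\bfC\{\tau\}$ of convergent power series. It follows that $H(\tau)$ has the same elementary divisors as $\mA_K\otimes_{\Lambda}\bfC\{\tau\}$, where $t$ acts by $M_0^2\exp(2\tau)$. The largest of these is $\tau^{\nu}$, which proves (2).

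Again by \eqref{df}, the set $\mC$ is the fixed locus of $\beta$ in $X$. Each of its points therefore defines a representation $\rho:g_i\mapsto A_i$ of $\pi$. Let $e_i$ be the first column of $P_i$, so that $A_ie_i=Me_i$. By \eqref{braid} the braid replaces $P_i$ by $\rho(w_i)P_{\sigma(i)}$. Here $\sigma$ is a $b$-cycle and $w_i$ is the product of the meridians, taken with signs, under which the corresponding strand passes. At a fixed point we have $\rho(w_i)e_{\sigma(i)}=c_ie_i$ for scalars $c_i$, and $\exp(\vartheta)=\prod_ic_i$. Thus $\exp(\vartheta)$ is the eigenvalue on $e_1$ of the image of $w_1w_{\sigma(1)}\cdots w_{\sigma^{b-1}(1)}$. This word is the blackboard longitude belonging to $\mu=g_1$, so it equals $\lambda^{\pm1}\mu^k$ with a sign and an integer $k$ depending only on $\beta$. If $L$ is the eigenvalue of $\rho(\lambda)$ on $e_1$, we get $\exp(\vartheta)=L^{\pm1}M^k$. At the diagonal points $L=1$, and hence $\exp(\ell)=L^{\mp1}$ on $\mC$. Since $\partial f/\partial\tau=\ell$, property (3) holds after replacing $f$ by $-f$ if necessary. This change does not affect the other properties.

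Finally suppose that $M_0$ is isolated, and take a point of $\mC$ near $o$ with $\tau=0$. The corresponding $\rho$ has the character of an abelian representation, so it is reducible. An invariant line is an eigenline of $A_1\cdots A_b\in T^{\rm reg}$. So the $A_i$ are all upper triangular or all lower triangular. Conjugation by $d(u)$, with $|u|\leq1$ in the first case and $|u|\geq1$ in the second, keeps the point near $o$ and contracts it to $o$. The functions $x_iy_j$ are holomorphic in $u$ along this family and constant for $|u|=1$. So they are constant, and therefore zero. As $y'=y$ on $\mC$, this proves (4).
\end{proof}

\section{Critical values and their size}\label{Critical}

Let $U=\{(x,y)\in\bfC^n\times\bfC^n : |x|,|y|<\epsilon_0\}$. We call a holomorphic function on $U$ \emph{balanced} if it is given by a power series in the products $x_iy_j$ with no constant term. Such a function vanishes where $x=0$ or $y=0$, and it is unchanged by the scalings $(x,y)\mapsto(ux,u^{-1}y)$. For $0<\epsilon<\epsilon_0$ put
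$$N_{\epsilon}=\{0<|x|=|y|\leq\epsilon\},\qquad\partial N_{\epsilon}=\{|x|=|y|=\epsilon\}.$$
The real scalings are transverse to $N_{\epsilon}$. So a point of $N_{\epsilon}$ is critical for a balanced function $g$ if and only if it is critical for the real map $g:N_{\epsilon}\to\bfC$.

Our aim in this section is to show that $f$ has very small non-zero critical values. The idea is the following. In the absence of such values, the vanishing cycle of the origin can be carried over a large disc without leaving $N_{\epsilon}$. The integrals of $(x_iy_j)^k$ over this cycle are then holomorphic on that disc and of size at most a constant times $\epsilon^{2k}$. On the other hand, their leading Taylor coefficients grow like the $k$th power of an entry of the inverse Hessian.

\begin{prop}\label{meanvalue}
Let $g$ be a balanced function whose quadratic part is $Q=y^{\rm t}Hx$ with $H$ invertible. Let $r>0$, and suppose that every $c\in\bfC$ with $0<|c|<r$ is a regular value of both $g|_{N_{\epsilon}}$ and $g|_{\partial N_{\epsilon}}$. Then
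$$r\,\|H^{-1}\|\leq\epsilon^2.$$
\end{prop}

\begin{proof}
Fix $i$ and $j$, and let $h$ be the $(i,j)$ entry of $H^{-1}$. Let $\Omega$ be the standard holomorphic volume form on $\bfC^{2n}$. By the holomorphic Morse lemma there is a change of coordinates near the origin, tangent to the identity, which turns $g$ into $Q$. Put $w=H^{\rm t}y$, so that $Q=\sum_l w_lx_l$, and let
$$S=\{w=\bar x,\ |x|=1\}\subset Q^{-1}(1).$$
For small $c\neq0$ the sphere $\sqrt{c}\,S$, taken in the Morse coordinates, is a cycle $\gamma_c$ in $g^{-1}(c)$. It does not depend on the choice of the square root, because $-1$ preserves the orientation of $S\cong S^{2n-1}$. For $k\geq0$ set
$$I_k(c)=\int_{\gamma_c}(x_iy_j)^k\,\frac{\Omega}{dg}.$$

In the Morse coordinates $(x_iy_j)^k\Omega$ becomes $\big((x_iy_j)^k+\text{terms of higher degree}\big)\Omega$. A homogeneous term of degree $s$ contributes a constant multiple of $c^{\,n-1+s/2}$ to $I_k(c)$, and the constant is zero when $s$ is odd. So $I_k$ is holomorphic near $c=0$, and
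\begin{equation}\label{leading}
I_k(c)=a_kc^{\,n-1+k}+O(c^{\,n+k}),\qquad a_k=\int_S(x_iy_j)^k\,\frac{\Omega}{dQ}.
\end{equation}
The sphere $S$ is totally real of maximal dimension in $Q^{-1}(1)$. Hence $\Omega/dQ$ restricts to a nowhere vanishing form on $S$. This form is invariant under the unitary group, so it is $a_0\neq0$ times the uniform probability measure. On $S$ we have $y_j=\sum_l(H^{-1})_{lj}\bar x_l$. When we expand $(x_iy_j)^k$ and average over the phases of the coordinates $x_l$, only the term $h^k|x_i|^{2k}$ survives. Therefore
\begin{equation}\label{ak}
a_k=a_0\,h^k\binom{n+k-1}{k}^{-1}.
\end{equation}

We now continue $I_k$ analytically. On $\gamma_c$ both $x$ and $y$ are non-zero. Scaling by a real factor $u$ which runs from $1$ to $(|y|/|x|)^{1/2}$ deforms $\gamma_c$, inside the smooth part of $g^{-1}(c)$, to a cycle in $N_{\epsilon}$. Let $D^*=\{0<|c|<r\}$. The map $g:N_{\epsilon}\cap g^{-1}(D^*)\to D^*$ is proper, because $N_{\epsilon}\cup\{0\}$ is compact and $g(0)=0$. By our assumption and Ehresmann's theorem for manifolds with boundary it is a smooth fiber bundle. So the cycle can be transported along any path in $D^*$ while staying in $N_{\epsilon}$. The integral of a holomorphic form divided by $dg$ over a continuous family of cycles in the fibers of a submersion is holomorphic in the parameter (\cite{AGV88}, chapter 10). Thus $I_k$ continues along every path in $D^*$. It is single-valued near $0$, and small loops generate $\pi_1(D^*)$. So $I_k$ is a holomorphic function on the disc $|c|<r$.

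Let $0<r'<r$. Transporting the cycle once around the circle $|c|=r'$ gives a smooth family of maps $S\to N_{\epsilon}$ indexed by a compact interval. The total masses of the pullbacks of $\Omega/dg$ under these maps are bounded by a constant $C$, which does not depend on $k$. Since $|x_iy_j|\leq\epsilon^2$ on $N_{\epsilon}$, we get $|I_k(c)|\leq C\epsilon^{2k}$ for $|c|=r'$. Cauchy's estimate, together with \eqref{leading} and \eqref{ak}, yields
$$|a_0|\,|h|^k\binom{n+k-1}{k}^{-1}(r')^{\,n-1+k}\leq C\epsilon^{2k}.$$
Taking $k$th roots and letting $k\to\infty$ gives $|h|\,r'\leq\epsilon^2$. As $i$, $j$ and $r'<r$ were arbitrary, the proposition follows.
\end{proof}

\begin{rem}
For $n=1$ a balanced function is a function of $z=xy$, and Proposition \ref{meanvalue} is the Schwarz lemma for the branch of its inverse which fixes $0$. Smale's inequality \cite{Sma81} is proved by studying the same branch. The periods $I_k$ take the place of the powers of this inverse function when $n>1$.
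\end{rem}

\begin{thm}\label{smallvalues}
Let $f(\tau,x,y)$ have properties (1) and (2) of Proposition \ref{potential} with $\nu\geq1$. Suppose that every critical point of $f(0,\cdot,\cdot)$ near the origin has $x=0$ or $y=0$. Then there is a sequence of points $q_k=(\tau_k,x_k,y_k)\in\mC$ tending to the origin such that
$$\tau_k\neq0,\qquad f(q_k)\neq0,\qquad f(q_k)/\tau_k^{\nu}\to0.$$
\end{thm}

\begin{proof}
Write $f_{\tau}=f(\tau,\cdot,\cdot)$. We choose $\epsilon_0$ so small that $f_{\tau}$ is a balanced function on $U$ for all small $\tau$, and that $f_0$ has no critical point on $N=\{0<|x|=|y|<\epsilon_0\}$. Then $V=N\cap f_0^{-1}(0)$ is a (possibly empty) real analytic manifold.

As in \cite{Mil68}, the critical points of $|x|^2$ on $V$ do not accumulate at the origin. Indeed, they form a semianalytic set. If they did accumulate, the curve selection lemma \cite{Loj65} would give an analytic arc issuing from the origin and otherwise contained in that set. The function $|x|^2$ would be constant on this arc, hence zero, which is impossible in $N$.

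So for every sufficiently small $\epsilon$ the number $0$ is a regular value of $f_0|_{\partial N_{\epsilon}}$. Fix such an $\epsilon$. As $\partial N_{\epsilon}$ is compact, there is $\eta>0$ such that every $c$ with $|c|<\eta$ is a regular value of $f_{\tau}|_{\partial N_{\epsilon}}$ whenever $|\tau|<\eta$. By property (2) there is a constant $\kappa>0$, independent of $\epsilon$, with $\|H(\tau)^{-1}\|\geq\kappa|\tau|^{-\nu}$ for small $\tau\neq0$. Choose such a $\tau$ with $0<|\tau|<\min(\epsilon,\eta)$ and
$$r:=2\kappa^{-1}\epsilon^2|\tau|^{\nu}<\eta.$$
Then $r\|H(\tau)^{-1}\|>\epsilon^2$, so the hypothesis of Proposition \ref{meanvalue} fails for $g=f_{\tau}$. It does not fail on $\partial N_{\epsilon}$. Hence $f_{\tau}$ has a critical point in $N_{\epsilon}$ at which
$$0<|f_{\tau}|<2\kappa^{-1}\epsilon^2|\tau|^{\nu}.$$
Letting $\epsilon$ tend to $0$ gives the required sequence.
\end{proof}

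\begin{rem}\label{models}
Take $n=1$ and $z=xy$. For $\nu\geq2$ the function $f=z(\tau-z)^{\nu}$ has two branches of critical points with $z\neq0$. On the branch $z=\tau$ both $f$ and $\partial f/\partial\tau$ vanish identically, so this branch would be invisible to the $A$-polynomial. Theorem \ref{smallvalues} finds the other branch $z=\tau/(\nu+1)$, on which $\partial f/\partial\tau$ has order exactly $\nu$. The function $f=\tau^2z$ shows that the assumption on $f(0,\cdot,\cdot)$ cannot be dropped.
\end{rem}

\section{Small knots}\label{Small}

We first combine the two previous sections into a statement which is valid for every knot.

\begin{thm}\label{main}
Let $K$ be a knot in $S^3$ and let $M_0^2$ be a root of $m_K$ of multiplicity $\nu$. If $M_0$ is isolated, then $(M-M_0)^{\nu}$ divides $A_K(1,M)$.
\end{thm}

\begin{proof}
Let $f$ be as in Proposition \ref{potential} and put $\ell=\partial f/\partial\tau$. By property (4), Theorem \ref{smallvalues} applies to $f$. After passing to a subsequence we may assume that all the points $q_k$ lie on one irreducible component $\mC_1$ of the germ of $\mC$ at the origin.

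Use $\tau$ and $\log L$ as coordinates near $(L,M)=(1,M_0)$. By property (3) the map $(\tau,\ell)$ sends $\mC_1$ into the Zariski closure of $\mE_K$. The germ $\mC_1$ is irreducible and $\tau$ is not constant on it. So the image lies in a single branch $\Gamma$ of the curve $(L-1)A_K=0$, and $\Gamma$ is not the line $\tau=0$. Choose an injective parametrization
$$\tau=s^a,\qquad\log L=\phi(s)$$
of $\Gamma$, and put $v(s)=\int_0^s\phi(\xi)\,d(\xi^a)$.

For a suitable representative of $\mC_1$, its smooth points with $\tau\neq0$ form a dense connected manifold on which $s$ is a holomorphic function. On this manifold $df=\ell\,d\tau=dv(s)$, because the derivatives of $f$ in $x$ and $y$ vanish on $\mC$. So $f-v(s)$ is constant, and letting the point tend to the origin shows that the constant is zero. By continuity $f(q_k)=v(s_k)$, where $s_k\to0$ and $s_k^a=\tau_k$.

Theorem \ref{smallvalues} now tells us that $v$ is not identically zero and that $\ord_sv>a\nu$. The first assertion shows that $\phi$ is not identically zero. So $\Gamma$ is not the line $L=1$, and it must be a branch of the curve $A_K=0$. By the second, the intersection multiplicity of $\Gamma$ with that line is
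$$\ord_s\phi=\ord_sv-a>a(\nu-1)\geq\nu-1.$$
This multiplicity is an integer, so it is at least $\nu$. The same is then true of the order of $A_K(1,M)$ at $M_0$.
\end{proof}

The next lemma is a well-known consequence of Culler--Shalen theory.

\begin{lemma}\label{finite}
If $K$ is small, then only finitely many characters of $\pi$ take a given value on $\mu$.
\end{lemma}

\begin{proof}
Otherwise the character variety contains a curve on which the trace of $\mu$ is constant. An ideal point of this curve gives an essential surface in the exterior of $K$ which is either closed or has meridional boundary (\cite{CS83}; \cite{CGLS87}, section 1.3). The first case contradicts smallness. In the second case we apply Theorem 2.0.3 of \cite{CGLS87}. It says that for a boundary slope of a knot exterior, either the filling is Haken or a connected sum of two lens spaces, or the exterior fibers over the circle with a planar fiber of that slope, or the exterior contains a closed essential surface. The meridional filling is $S^3$, and a fiber has longitudinal boundary. So only the last alternative is possible, and it again contradicts smallness.
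\end{proof}

\begin{cor}\label{small}
If $K$ is small, then $m_K(M^2)$ divides $A_K(1,M)$ in $\bfZ[M]$. In particular, every root of $\Delta_K(M^2)$ is a root of $A_K(1,M)$.
\end{cor}

\begin{proof}
By Lemma \ref{finite} both square roots of each root of $m_K$ are isolated. Theorem \ref{main} gives the divisibility in $\bfC[M]$. It holds in $\bfZ[M]$ by Gauss's lemma, as $m_K$ is primitive.
\end{proof}

\begin{cor}\label{cyclic}
If $K$ is small and $\mA_K$ is cyclic, then $\Delta_K(M^2)$ divides $A_K(1,M)$. This applies to all small knots of tunnel number one and to all two-bridge knots.
\end{cor}

\begin{proof}
The first assertion is Corollary \ref{small} with $m_K=\pm\Delta_K$. If $K$ has tunnel number one, then $\pi$ has two generators. So $\mA_K\oplus\Lambda$ is generated by two elements, and $\mA_K$ is cyclic because $\Lambda$ is a principal ideal domain. Two-bridge knots have tunnel number one, and they are small by \cite{HT85}.
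\end{proof}

Recall that a slope is \emph{strongly detected} if there is an ideal point of a curve of characters at which the trace of that slope is finite and the traces of all other slopes have poles.

\begin{cor}\label{slope}
If $K$ is small and $\Delta_K$ is not monic, then the slope $0$ is strongly detected.
\end{cor}

\begin{proof}
The polynomial $\Delta_K(M^2)$ has a root $M_0$ which is not an algebraic integer. Choose a non-archimedean absolute value on $\overline{\bfQ}$ with $|M_0|>1$. By Corollary \ref{small} we have $A_K(1,M_0)=0$. Cooper and Long \cite{CL97} proved that the coefficients of $A_K$ at the vertices of its Newton polygon are $\pm1$. If $A_K$ had only one monomial of top degree in $M$, this monomial would correspond to a vertex. It would then be strictly larger at $(1,M_0)$ than every other term, which is impossible. So the leading coefficient of $A_K$ with respect to $M$ has a non-zero root $L_0$. Hence the curve $A_K=0$ has a branch on which $L\to L_0$ and $M\to\infty$. Lifting this branch to a curve of characters gives the required ideal point.
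\end{proof}

\section{Satellites}\label{Satellites}

Satellite knots are not small, but the conclusion of Corollary \ref{small} passes to them from their constituents. Let $P$ be a knot in an unknotted solid torus $V\subset S^3$, with winding number $w\geq0$. Let $K$ be the satellite with pattern $P$ and companion $C$, and write $K_0$ for $P$ regarded as a knot in $S^3$.

\begin{prop}\label{satellite}
If $m_{K_0}(M^2)$ divides $A_{K_0}(1,M)$ and $m_C(M^2)$ divides $A_C(1,M)$, then $m_K(M^2)$ divides $A_K(1,M)$.
\end{prop}

\begin{proof}
By \cite{LM85} we have $\mA_K\cong\mA_{K_0}\oplus(\mA_C\otimes_{\Lambda}\Lambda)$, where the tensor product is taken along $t\mapsto t^w$. The second summand is zero if $w=0$. So $m_K=\pm m_{K_0}$ if $w=0$, and $m_K=\lcm(m_{K_0}(t),m_C(t^w))$ otherwise.

There is a surjection from the group of $K$ to that of $K_0$ which preserves the meridian and the longitude. So $A_{K_0}$ divides $A_K$, and $m_{K_0}(M^2)$ divides $A_K(1,M)$.

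Now let $w>0$ and let $M_0^{2w}$ be a root of $m_C$. The group $H_1(V-P)$ is freely generated by $\mu$ and the longitude $\lambda_C$ of $C$, and in it $\mu_C=w\mu$ and $\lambda=w\lambda_C$. Consider a representation of the group of $C$ whose eigenvalues $(L_C,M_C)$ are near $(1,M_0^w)$. Since $M_0^{2w}\neq1$, we may take it to be diagonal on the boundary. It then extends to $\pi$ by a diagonal representation of $H_1(V-P)$, with eigenvalues $(L,M)=(L_C^w,M_C^{1/w})$, where the root is chosen near $M_0$. This formula is a local biholomorphism which preserves the line $L=1$. It therefore carries the germ of $A_C=0$ at $(1,M_0^w)$ into the curve $A_K=0$, and it preserves intersection multiplicities with that line. Hence $m_C(M^{2w})$ divides $A_K(1,M)$.
\end{proof}

In particular $m_K(M^2)$ divides $A_K(1,M)$ for every knot obtained from small knots by repeatedly taking cables and connected sums.

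\section{Example}\label{Ex}

We close with a family in which no root of the Alexander polynomial is simple.

Let $p\geq3$ be odd and let $K$ be the pretzel knot $P(p,-p,2)$. For $p=3$ this is the knot $8_{20}$ up to mirror image. The knot $K$ is a symmetric union of the $(2,p)$ torus knot with its mirror image, so by \cite{KT57}
$$\Delta_K(t)=\left(\frac{t^p+1}{t+1}\right)^2.$$
Its group surjects onto the group of the torus knot by a map which preserves the meridian and kills the longitude (see \cite{Lam00}). Pulling back the representations of the torus knot we obtain irreducible deformations at every root of $\Delta_K$. All of them have $L=1$, like the branch $z=\tau$ in Remark \ref{models}, so they give no information about $A_K$.

On the other hand, $K$ is a Montesinos knot with three rational tangles, so it is small by \cite{Oer84}. One of these tangles has denominator $2$ and the other two have odd denominators, so $K$ has tunnel number one by \cite{MSY96}. Corollary \ref{cyclic} therefore applies, and we conclude that
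$$\left(\frac{M^{2p}+1}{M^2+1}\right)^2\quad\text{divides}\quad A_K(1,M)$$
for every odd $p\geq3$.

\end{document}
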